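\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\sC}{\mathsf C}
\newcommand{\xc}{E^{\mathrm{xc}}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\diam}{\operatorname{diam}}

\title{Next-order asymptotics for $N$-marginal optimal transport with anisotropic Riesz costs of optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textit{Abstract:} We study the optimal transport problem with $N$ equal marginals on $\R^d$, $d\ge2$, and pair cost $g(x)=|x|^{-s}f(x/|x|)$, $0<s<d$. Cotar and Petrache found the second term of its minimum as $N\to\infty$ for $f\equiv1$, and predicted the same behaviour for continuous $f$. We show that the answer depends on the regularity exponent $\alpha_*=(d-1)(1-s/d)$. Suppose that $f>0$ lies in the Besov space $B^{\alpha_*}_{\infty,1}$, for instance that it is H\"older of order greater than $\alpha_*$. Then the second term is $-\sC(g)N^{1+s/d}\int\rho^{1+s/d}$ for every marginal of finite energy, and $\sC(g)$ is finite exactly when $\hat g$ is strictly positive. The regularity condition is optimal: under any weaker bound on the dyadic pieces of $f$, there are strictly positive definite costs, arbitrarily close to the Riesz cost, for which the second term has larger order for every marginal. We also obtain a power-law remainder for all $0<s<d$, and we treat screened costs and product costs.

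\section{Introduction}

\subsection{The next-order asymptotics}

Throughout, $d\ge2$, $0<s<d$ and $p:=1+s/d$. For an even cost $\mathsf c$ and $\mu\in\mathcal P(\R^d)$, put $D_{\mathsf c}(\mu):=\iint \mathsf c(x-y)\,d\mu(x)d\mu(y)$. When this is finite, the exchange-correlation energy is
\begin{equation}
\xc_{N,\mathsf c}(\mu):=\inf_{\gamma_N}\int\sum_{1\le i\ne j\le N}\mathsf c(x_i-x_j)\,d\gamma_N-N^2D_{\mathsf c}(\mu),
\end{equation}
where $\gamma_N\in\mathcal P((\R^d)^N)$ has all its marginals equal to $\mu$. For the Coulomb cost, this problem is the strongly correlated limit of Density Functional Theory. Cotar and Petrache \cite[Thm.~1.1]{CP} proved that for $\mathsf c(x)=|x|^{-s}$, and $\mu$ with density $\rho\in L^p$,
\begin{equation}\label{CPlimit}
\lim_{N\to\infty}N^{-p}\xc_{N,\mathsf c}(\mu)=-C(s,d)\int\rho^p,\qquad 0<C(s,d)<\infty .
\end{equation}
In \cite[Rem.~1.3]{CP} they state, without proof, that such a limit also holds for
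\begin{equation}
g_f(x):=|x|^{-s}f(x/|x|)
\end{equation}
with a continuous profile $f$. They expect it for costs that are only asymptotic to $g_f$ at the origin, and they suggest products of one-dimensional Riesz costs as a further candidate.

We prove the predicted limit under an optimal regularity condition on $f$, and we disprove it when that condition is relaxed. The critical H\"older exponent is
\[
\alpha_*:=(d-1)\Big(1-\frac sd\Big).
\]
For $d=3$ and $s=1$ it equals $4/3$, so that $C^2$ profiles are regular enough and $C^1$ profiles are not.

\subsection{Link to previous related works}

The leading term $N^2D_{\mathsf c}(\mu)$ was identified for positive definite costs in \cite{CFP}. Lewin, Lieb and Seiringer \cite{LLS1} proved \eqref{CPlimit} for $d=3$, $s=1$ and continuous slowly varying densities. For this cost they later gave a power-law remainder in the grand-canonical setting \cite{LLS2}. For general $s$, the only rate that we know of is the bound of order $1/\log N$ in \cite[Thm.~1.4]{CP}, for piecewise constant densities. The constant $C(s,d)$ is compared with the jellium energy in \cite{CP2,LLS3}; see also the review \cite{Lew}.

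The costs $g_f$ have been studied at the mean-field level, for example in \cite{CS}. We know of no earlier proof of \eqref{CPlimit} for them, except for the costs $|Ax|^{-s}$, which reduce to the radial case by a change of variables.

\subsection{Main results}

A \emph{process} is a random finite set $X\subset\R^d$ whose intensity measure $\sigma$ is finite and has no atoms. We identify $\sigma$ with its density when it has one. For an even kernel $k$ let
\[
\cE_k(X):=\E\sum_{x\ne y\in X}k(x-y)-D_k(\sigma).
\]
Our costs are infinite at the origin, so $\xc_{N,\mathsf c}(\mu)$ is the infimum of $\cE_{\mathsf c}$ over processes with intensity $N\mu$ and exactly $N$ points. Dropping the constraint on the number of points gives the grand-canonical energy $\xc_{\GC,N,\mathsf c}(\mu)$, defined for real $N>0$. For $g=g_f$ with $f>0$ even and continuous, we set
\begin{equation}\label{defC}
\sC(g):=\sup\Big\{-\frac{\cE_g(X)}{|B|}:\ B\text{ a rectangular box of any orientation},\ X\text{ of intensity}\le1_B\Big\}.
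\end{equation}
A one-point process shows that $\sC(g)\in(0,\infty]$.

To measure regularity, put $\|\phi\|_{(j)}:=\max_{0\le k\le d}2^{-jk}\|\phi\|_{C^k(\Sp)}$. Given a bounded sequence $a_j\ge0$, we say that $f$ is \emph{of class $(a_j)$} if
\[
f=\sum_{j\ge0}f_j,\qquad f_j\in C^\infty(\Sp)\text{ even},\qquad\|f_j\|_{(j)}\le a_j2^{-j\alpha_*}.
\]
Such an $f$ belongs to $C^\alpha$ for every $\alpha<\alpha_*$. Let $\|f\|_\cB$ be the infimum of $\sum a_j$ over these representations, and let $\cB$ be the space on which it is finite. This is the even part of the Besov space $B^{\alpha_*}_{\infty,1}(\Sp)$. It contains every even $f\in C^\alpha$ with $\alpha>\alpha_*$, because a Littlewood--Paley decomposition gives $\|f_j\|_{(j)}\le C2^{-j\alpha}$.

We use $\hat u(\xi)=\int u(x)e^{-2\pi ix\cdot\xi}dx$. By Proposition \ref{decomp} below, if $f$ is of class $(a_j)$ then
\[
\hat g_f(\xi)=|\xi|^{s-d}m_f(\xi/|\xi|)
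\]
with $m_f$ continuous. We call $f$ \emph{elliptic} if $\min f>0$ and $\min m_f>0$.

\begin{theorem}[Next-order term]\label{main}
Let $f\in\cB$ be strictly positive and let $g=g_f$. For every $\mu\in\mathcal P(\R^d)$ with $D_g(\mu)<\infty$,
\begin{equation}\label{limit}
\lim_{N\to\infty}N^{-p}\xc_{N,g}(\mu)=\lim_{N\to\infty}N^{-p}\xc_{\GC,N,g}(\mu)=-\sC(g)\int\rho^p .
\end{equation}
Here $\rho$ is the density of $\mu$, and the integral is read as $+\infty$ if $\mu$ is not absolutely continuous. The constant $\sC(g)$ is finite if and only if $f$ is elliptic.
\end{theorem}

The case $f\equiv1$, $\rho\in L^p$ is \eqref{CPlimit}. Our proof does not use that case. The next result shows that the condition $\sum a_j<\infty$ cannot be weakened.

\begin{theorem}[Optimality of the regularity]\label{sharp}
Let $a_j\ge0$ be bounded with $\sum a_j=\infty$, and let $\epsilon>0$. There is an elliptic profile $f$ such that $f-1$ is of class $(\epsilon a_j)$, $\|f-1\|_\infty+\|m_f-m_1\|_\infty\le\epsilon$, and
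\[
\lim_{N\to\infty}N^{-p}\xc_{N,g_f}(\mu)=-\infty\qquad\text{for every $\mu\in\mathcal P(\R^d)$ with $D_{g_f}(\mu)<\infty$.}
\]
\end{theorem}

Thus the prediction of \cite{CP} fails for continuous profiles, even when both $g_f$ and $\hat g_f$ are arbitrarily close in ratio to their Riesz counterparts. The Lieb--Oxford inequality fails for these costs as well.

Above the critical exponent the convergence has a power rate. For the Riesz cost and a fixed $s$, this improves the logarithmic bound of \cite[Thm.~1.4]{CP} and extends it to the canonical energy.

\begin{theorem}[Remainder]\label{rate}
Let $f\in C^\alpha$ be even and elliptic, with $\alpha>\alpha_*$, and let $g=g_f$. Let $\mu$ have a bounded, compactly supported density $\rho$ such that $\int\operatorname{osc}_{B(x,r)}\rho\,dx\le Cr^\beta$ for $r\le1$, where $\beta\in(0,1]$. Then there is $\kappa=\kappa(g,\beta)>0$ such that
\[
\Big|N^{-p}\xc_{N,g}(\mu)+\sC(g)\int\rho^p\Big|=O(N^{-\kappa}),
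\]
and the same bound holds for $\xc_{\GC,N,g}(\mu)$.
\end{theorem}

The hypothesis covers compactly supported H\"older densities, and densities that are constant on each of finitely many bounded Lipschitz domains. The last two results concern the other costs mentioned above.

\begin{theorem}[Asymptotically homogeneous costs]\label{lower}
Let $g$ be as in Theorem \ref{rate} and let $\mathsf c=g+\mathsf r$, where $\mathsf r$ is even and $C^{d+1}$ away from $0$. Assume that for some $s'\in(0,s)$,
\[
|\partial^\nu\mathsf r(x)|\le C|x|^{-s'-|\nu|}\quad(|\nu|\le d+1),\qquad \inf_{0<|\xi|\le R}\hat{\mathsf c}(\xi)>0\quad\text{for all }R>0 .
\]
Then $N^{-p}\xc_{N,\mathsf c}(\mu)\to-\sC(g)\int\rho^p$ for every $\mu$ with density $\rho\in L^p$.
\end{theorem}

Examples in $\R^3$ are the Yukawa cost $e^{-|x|}/|x|$ and the cost $\operatorname{erfc}(|x|)/|x|$.

\begin{proposition}[Product costs]\label{product}
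Let $\mathsf c(x)=\prod_{i=1}^d|x_i|^{-s/d}$ and let $\mu$ be uniform on $[0,1]^d$. Then $-\xc_{N,\mathsf c}(\mu)$ has exact order $N^p(\log N)^{d-1}$.
\end{proposition}

\subsection{The kernel decomposition}

We call an even function $G$ \emph{doubly positive} if it is continuous, integrable, nonnegative and positive definite. Let $\cK_s$ be the cone of kernels
\begin{equation}\label{cone}
k(x)=\int_0^\infty t^{s-1}G(tx)\,dt,\qquad G\text{ doubly positive},
\end{equation}
and let $[k]$ be the infimum of $G(0)^{1-s/d}\|G\|_1^{s/d}$ over such representations. Replacing $G$ by $\lambda^sG(\lambda\,\cdot)$ changes neither $k$ nor this product, so we may always arrange that $G(0)=\|G\|_1$. It follows that $\cK_s$ is closed under sums with $\sum[k_i]<\infty$, and that $[\,\cdot\,]$ is countably subadditive.

\begin{proposition}\label{decomp}
There are constants $C,C_0$, depending only on $d$ and $s$, such that the following hold.
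\begin{itemize}
\item[(a)] If $f$ is of class $(a_j)$, then $m_f$ exists, is continuous, and $\|f\|_\infty+\|m_f\|_\infty\le C\sup_ja_j$.
\item[(b)] If $\phi\in\cB$ and $b\ge C_0\|\phi\|_\cB$ is a constant, then $g_{\phi+b}\in\cK_s$ and $[g_{\phi+b}]\le Cb$.
\item[(c)] If $f\in\cB$ is elliptic, then $g_f\in\cK_s$.
\item[(d)] If $f\in C^\alpha$ is even and elliptic with $\alpha>\alpha_*$, then $|x|^\gamma g_f\in\cK_{s-\gamma}$ for all small $\gamma>0$.
\end{itemize}
\end{proposition}

For radial kernels, representations like \eqref{cone} go back to Fefferman and de la Llave \cite{FL} and to Hainzl and Seiringer \cite{HS}. They are used to prove Lieb--Oxford inequalities in \cite{LNP,CP}. The new point is (b), which produces the exponent $\alpha_*$.

\subsection{Range of validity}

Two questions remain open. First, we do not know whether \eqref{limit} holds for a continuous profile $f\notin\cB$ that happens to have $\sC(g_f)<\infty$. When $\sC(g_f)=\infty$ it holds by Proposition \ref{upper}. Second, the exponent $\kappa$ in Theorem \ref{rate} is not optimized, and we do not claim to improve the Coulomb rate of \cite{LLS2}. We also do not treat the manifolds and the radially oscillating costs listed in \cite[Rem.~1.3]{CP}.

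\subsection{Strategy of the proofs and plan of the paper}

Section \ref{secprel} collects elementary bounds. The upper bound, in Section \ref{secupper}, uses independent blocks as in \cite{LLS1,CP} and needs no regularity of $f$.

The lower bound, in Section \ref{seclower}, localizes the cost to the cells of a random partition, an idea due to \cite{Fef,Gre,CLY,GS}. In place of the ball packings of \cite{CP}, we cut space by Poisson hyperplanes whose intensity is a stable random variable. The localization error is then again a superposition of doubly positive kernels. Such partitions are known as a way of representing exponential kernels; see \cite{OT,OO,GW}.

Theorem \ref{sharp} is proved in Section \ref{secsharp}, and the heuristic behind it is as follows. A lattice has about $r^d$ vectors of length at most $r$. Their directions occupy only part of the sphere at the angular scale $\delta$ given by $r^d\delta^{d-1}\approx1$. Lowering $f$ by $\delta^\alpha$ in these directions gains $\delta^\alpha r^{d-s}=\delta^{\alpha-\alpha_*}$ per point.

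Section \ref{secrate} proves Theorem \ref{rate}, and Section \ref{secother} proves Theorem \ref{lower} and Proposition \ref{product}. Proposition \ref{decomp} is proved in Appendix \ref{app}.

\section{Preliminaries and notation}\label{secprel}

The letters $c,C$ denote positive constants that may change from line to line. Until Section \ref{secother}, $g=g_f$ with $f>0$ even and continuous. By the Hardy--Littlewood--Sobolev inequality, $D_g$ is finite and continuous on $L^1\cap L^p$. In lower bounds we may assume that $\cE_g(X)<\infty$. Then $\cE_k(X)$ is finite and linear in $k$ for $|k|\le Cg$. We use the following facts.

\begin{itemize}
\item[(P1)] $\cE_k$ is additive under unions of independent processes.
\item[(P2)] $\cE_g(tX)=t^{-s}\cE_g(X)$. Hence $\cE_g(X)\ge-\sC(g)\lambda^p|B|$ if $B$ is a box and $X$ has intensity at most $\lambda1_B$.
\item[(P3)] If $k\ge0$ and $X'\subset X$ has intensity $\sigma'$, then
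\[
\cE_k(X')-\cE_k(X)\le D_k(\sigma)-D_k(\sigma')\le2\int k*\sigma\;d(\sigma-\sigma').
\]
\item[(P4)] A Poisson process has $\cE_g=0$. By (P1), $\xc_{\GC,N,g}(\mu)\le\xc_{\lfloor N\rfloor,g}(\mu)$. It therefore suffices to bound the canonical energy from above and the grand-canonical energy from below.
\item[(P5)] Suppose that $X$ has intensity at most $1_B$, that $\diam B\le R$ with $R\ge1$, and that $\cE_g(X)\le0$. Then $n=\#X$ satisfies $\E n^2\le CR^d|B|$. Indeed, $cR^{-s}\,\E n(n-1)\le D_g(1_B)\le CR^{d-s}|B|$.
\item[(P6)] If $k$ is continuous and positive definite, then $\cE_k(X)\ge-k(0)\,\E\#X$. This follows by taking the expectation of $D_k(\sum_{x\in X}\delta_x-\sigma)\ge0$.
\end{itemize}

\begin{lemma}\label{dp}
If $k$ is doubly positive, $k(0)\le a$ and $\|k\|_1\le b$, then $\cE_k(X)\ge-3\int\min(a\sigma,b\sigma^2)\,dx$ for every process with density $\sigma$.
\end{lemma}

\begin{proof}
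Let $A=\{\sigma>a/b\}$, $\sigma_1=\sigma1_A$ and $\sigma_2=\sigma-\sigma_1$. Apply (P3) and then (P6) to $X\cap A$:
\[
\cE_k(X)\ge-a\int\sigma_1-2\int\sigma_1\,(k*\sigma_2)-D_k(\sigma_2).
\]
Now use $k*\sigma_2\le a$ and $D_k(\sigma_2)\le b\int\sigma_2^2$.
\end{proof}

Let $k\in\cK_s$ have a bounded profile, and let $q$ be continuous and positive definite with $0\le q\le1$. Then $G(t\,\cdot)q$ is doubly positive by Schur's product theorem. Since $\int_0^\infty t^{s-1}\min(\sigma,t^{-d}\sigma^2)\,dt=C\sigma^p$, Lemma \ref{dp} gives the Lieb--Oxford bound
\begin{equation}\label{LO}
\cE_{kq}(X)\ge-C[k]\int\sigma^{1+s/d}.
\end{equation}

\section{Optimal upper bound}\label{secupper}

We first show that the number of points can be fixed at a small cost. Related constructions appear in \cite[Lem.~3.2]{LLS1} and \cite{Ros}.

\begin{lemma}\label{complete}
Let $k\ge0$, $\eta\in(0,1)$, and let $\mu\in\mathcal P(\R^d)$ have no atoms and satisfy $D_k(\mu)\le M$. Let $X_1,\dots,X_J$ be independent processes with total intensity $\sigma\le(1-\eta)N\mu$, and suppose that $k*\mu\le M$ holds $\sigma$-a.e. Then
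\[
\xc_{N,k}(\mu)\le\sum_i\cE_k(X_i)+14M\eta^{-4}V,\qquad V:=\sum_i\E(\#X_i)^2 .
\]
\end{lemma}

\begin{proof}
Let $X=\bigcup X_i$ and $n=\#X$. Put $X'=X$ if $n\le N$ and $X'=\emptyset$ otherwise, and let $\sigma'$ be the intensity of $X'$. On $\{n>N\}$ we have $n-\E n\ge\eta n$, so $\E[n^21_{n>N}]\le\eta^{-2}V$. By independence, it follows that
\begin{equation}\label{var}
\operatorname{Var}\sum_{x\in X'}\phi(x)\le4\eta^{-2}V\qquad\text{whenever }|\phi|\le1\ \ \sigma\text{-a.e.}
\end{equation}
By (P3), $\cE_k(X')-\cE_k(X)\le2NM\,\E[n1_{n>N}]\le2M\eta^{-2}V$.

Now add $n'=N-\#X'$ independent points with law $\pi=(N\mu-\sigma')/\E n'$, and note that $\pi\le\mu/\eta$. The resulting process has $N$ points and intensity $N\mu$. Its energy equals
\[
\cE_k(X')+2\operatorname{Cov}\Big(n',\sum_{x\in X'}k*\pi(x)\Big)+(\operatorname{Var}n'-\E n')D_k(\pi).
\]
By \eqref{var}, the last two terms add up to at most $8M\eta^{-3}V+4M\eta^{-4}V$.
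\end{proof}

\begin{proposition}\label{upper}
Let $f>0$ be even and continuous, and let $D_g(\mu)<\infty$. With the convention of Theorem \ref{main},
\[
\limsup_{N\to\infty}N^{-p}\xc_{N,g}(\mu)\le-\sC(g)\int\rho^p .
\]
\end{proposition}

\begin{proof}
Note that $g*\mu<\infty$ holds $\mu$-a.e.

\textbf{Step 1.} \emph{Marginals with a singular part.} Choose a compact Lebesgue-null set $A$ with $\mu(A)>0$ on which $g*\mu$ is bounded. In a grid of cubes of side $\epsilon N^{-1/d}$, only $o(N)$ cubes $Q$ meet $A$. For each of them take $\lfloor N\mu(A\cap Q)/2\rfloor$ independent one-point processes, with law proportional to $\mu|_{A\cap Q}$. There are $N\mu(A)/2-o(N)$ such processes, and each has energy at most $-c\epsilon^{-s}N^{s/d}$. Apply Lemma \ref{complete} with $\eta=1/2$, and let $N\to\infty$ and then $\epsilon\to0$. The upper limit is $-\infty$.

\textbf{Step 2.} \emph{Absolutely continuous marginals.} Fix a box $B$ and a process $Y$ of intensity at most $1_B$ with $\cE_g(Y)=-e|B|<0$. Fix $\eta,\delta\in(0,1)$ and a simple function $\sum\lambda_i1_{A_i}\le(1-\eta)\rho$. Here $\lambda_i>0$, and the $A_i$ are disjoint bounded sets on which $g*\mu$ is bounded.

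For each $i$, put $t=(N\lambda_i)^{-1/d}$ and tile $\R^d$ by translates $T$ of $tB$. Keep the tiles with $|T\setminus A_i|\le\delta|T|$. Their total volume tends to $|A_i|$ by the Lebesgue density theorem. In each of them place an independent translate of $tY$, and delete its points outside $A_i$. By (P2) and (P3), the energy of this process is at most
\[
\big(-e+2\delta\|g*1_B\|_\infty\big)(N\lambda_i)^p|T| .
\]
There are $O(N)$ processes, so $V=O(N)$ by (P5). Apply Lemma \ref{complete}, and let $N\to\infty$ and then $\delta\to0$. The upper limit is at most $-e\sum\lambda_i^p|A_i|$. It remains to optimize over the simple function, over $\eta$ and over $e$.
\end{proof}

\section{Optimal lower bound}\label{seclower}

\subsection{Localization by random boxes}

Fix $0<\gamma<\min(1,s)$ and $\ell>0$. Let $\Theta>0$ be a stable random variable with $\E e^{-z\Theta}=e^{-z^\gamma}$, and choose an independent, uniformly distributed orthonormal frame. Given these, put independent Poisson processes of intensity $\Theta/\ell$ on the $d$ axes of the frame. Through each of their points draw the hyperplane orthogonal to its axis. This gives a stationary random partition of $\R^d$ into boxes.

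The cell containing $x$ has the law of $x+\ell B_0$, where $B_0$ is the cell of the origin for $\ell=1$. All moments of $\diam B_0$ are finite, because $\E\Theta^{-n}=\Gamma(n)^{-1}\int_0^\infty z^{n-1}e^{-z^\gamma}dz<\infty$.

Two points at displacement $x$ lie in the same cell with probability
\[
h_\ell(x)=\int_{\Sp}\exp\big(-\|\omega\|_1^\gamma\,|x/\ell|^\gamma\big)\,d\omega,
\]
where $d\omega$ is the normalized surface measure. Therefore
\begin{equation}\label{oneminush}
1-h_\ell(x)=d\,|x/\ell|^\gamma q(x/\ell),\qquad q(x):=\frac1d\int_{\Sp}\|\omega\|_1^\gamma\int_0^1e^{-\tau\|\omega\|_1^\gamma|x|^\gamma}\,d\tau\,d\omega .
\end{equation}
We have $0\le q\le1$, and $q$ is positive definite because $e^{-|x|^\gamma}$ is.

\begin{lemma}\label{loc}
Suppose that $|x|^\gamma g\in\cK_{s-\gamma}$. For every process $X$ with density $\sigma\in L^p$,
\begin{equation}\label{locineq}
\cE_g(X)\ge\int_{\R^d}\E\,\frac{\cE_g\big(X\cap(x+\ell B_0)\big)}{|\ell B_0|}\,dx-C\ell^{-\gamma}\int\sigma^{1+(s-\gamma)/d},
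\end{equation}
where the expectation is over $B_0$.
\end{lemma}

\begin{proof}
Write $g=gh_\ell+g(1-h_\ell)$. The energy $\cE_{gh_\ell}(X)$ is the expectation of the sum of $\cE_g(X\cap B)$ over the cells $B$. Writing each summand as the integral of a constant over its cell gives the first term. For the second, use \eqref{oneminush} and \eqref{LO} with $s-\gamma$ in place of $s$.
\end{proof}

\subsection{The lower bound for elliptic profiles}

\begin{proposition}\label{lowerbd}
Let $f\in\cB$ be elliptic. Then $\sC(g)<\infty$, and for every $\mu$ with density $\rho\in L^p$,
\[
\liminf_{N\to\infty}N^{-p}\xc_{\GC,N,g}(\mu)\ge-\sC(g)\int\rho^p .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{decomp}(c) and \eqref{LO}, there is $A<\infty$ such that $\cE_g(X)\ge-A\int\sigma^p$ for every process. In particular $\sC(g)\le A$.

\textbf{Step 1.} \emph{Smooth profiles.} By Proposition \ref{decomp}(d), Lemma \ref{loc} applies for some $\gamma$. Let $X_N$ have intensity $N\rho$, fix $K>0$, and take $\ell=KN^{-1/d}$. Put $B=KB_0$ and $Y_{N,x}=N^{1/d}(X_N-x)\cap B$. This process has density $\rho_{N,x}=\rho(x+N^{-1/d}\,\cdot)1_B$, and \eqref{locineq} becomes
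\begin{equation}\label{blowup}
N^{-p}\cE_g(X_N)\ge\int\E\,\frac{\cE_g(Y_{N,x})}{|B|}\,dx-CK^{-\gamma}\int\rho^{1+(s-\gamma)/d}.
\end{equation}
Fix $B$, an $L^p$-Lebesgue point $x$ of $\rho$, and $\lambda>\rho(x)$. Then $\rho_{N,x}\to\rho(x)1_B$ in $L^p$, and so $\rho_{N,x}1_{\{\rho_{N,x}>\lambda\}}\to0$ in $L^p$. Delete the points of $Y_{N,x}$ in $\{\rho_{N,x}>\lambda\}$. By (P3), the continuity of $D_g$ and (P2), letting $\lambda\downarrow\rho(x)$ gives
\[
\liminf_{N\to\infty}\cE_g(Y_{N,x})\ge-\sC(g)\rho(x)^p|B| .
\]
Now apply Fatou's lemma to the nonnegative quantity $|B|^{-1}\big(\cE_g(Y_{N,x})+A\int\rho_{N,x}^p\big)$. Its second part tends to $A\rho(x)^p$ and has integral $A\int\rho^p$ in $x$ for every $N$. So the first term on the right of \eqref{blowup} has lower limit at least $-\sC(g)\int\rho^p$. Finally let $K\to\infty$.

\textbf{Step 2.} \emph{General profiles.} Let $f=\sum f_j$ be of a summable class. Put
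\[
\phi_n=\sum_{j>n}f_j,\qquad \delta_n=\|\phi_n\|_\cB,\qquad f^{(n)}=f-\phi_n-C_0\delta_n,\qquad g^{(n)}=g_{f^{(n)}},
\]
so that $\delta_n\to0$. The profile $f^{(n)}$ is smooth, and it is elliptic for large $n$ by Proposition \ref{decomp}(a). By part (b), $g-g^{(n)}\in\cK_s$ with $[g-g^{(n)}]\le C\delta_n$. Step 1 and \eqref{LO} give
\[
\liminf_{N\to\infty}N^{-p}\xc_{\GC,N,g}(\mu)\ge-\big(\sC(g^{(n)})+C\delta_n\big)\int\rho^p .
\]
It remains to show that $\limsup_n\sC(g^{(n)})\le\sC(g)$. Fix $b>0$ such that $f-b$ is elliptic. For $\theta\in(0,1)$ write
\[
g^{(n)}=(1-\theta)g+\theta\,g_{f-b}+\theta\,g_{\,b-(f-f^{(n)})/\theta}.
\]
For large $n$, parts (c) and (b) show that the last two kernels lie in $\cK_s$, with $[\,\cdot\,]$ bounded independently of $\theta$ and $n$. By \eqref{LO}, $\sC(g^{(n)})\le(1-\theta)\sC(g)+C\theta$. Let $n\to\infty$ and then $\theta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

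If $\sC(g)\int\rho^p=\infty$, then \eqref{limit} follows from Proposition \ref{upper} and (P4). If $f$ is elliptic and $\rho\in L^p$, we add Proposition \ref{lowerbd}. It remains to prove that $\sC(g)=\infty$ when $m_f$ is not strictly positive. Choose coordinates in which $m_f(e_1)\le0$.

Fix a nonzero $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$, and let
\begin{equation}\label{defH}
H(z):=\|\chi\|_2^{-2}\int\chi(x)\chi(x+z)\,dx .
\end{equation}
Let $K\ge2$ be an integer and $a=K^{-1/d}$. Let $P$ be the $Ka$-periodic function on $\R$ that equals $K$ on $[0,a)$ and $0$ on $[a,Ka)$. Its Fourier coefficients satisfy $P_0=1$ and $\sum|P_n|^2=K$.

Take $\varphi$ uniform in $[0,Ka)$ and put $\sigma_\varphi(x)=\chi(x/L)P(x_1-\varphi)$. Each cube $Q$ of the grid $a\Z^d+\varphi e_1$ has $\sigma_\varphi(Q)\le1$. Given $\varphi$, place independently in each $Q$ at most one point, with intensity $\sigma_\varphi1_Q$. As $L\to\infty$, uniformly in $\varphi$, the conditional energy is
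\[
-\sum_QD_g(\sigma_\varphi1_Q)\le-ca^{-s}\sum_Q\sigma_\varphi(Q)^2=-cK^{s/d}L^d\big(\|\chi\|_2^2+o(1)\big),
\]
where $c$ does not depend on $K$. The unconditioned process has density $\chi(\cdot/L)\le1_{[0,L]^d}$. Its energy is the mean of the conditional energy plus
\[
\E D_g(\sigma_\varphi)-D_g\big(\chi(\cdot/L)\big)=L^d\|\chi\|_2^2\sum_{n\ne0}|P_n|^2\,\big(gH(\cdot/L)\big)^\wedge\Big(\frac{ne_1}{Ka}\Big).
\]
The function $\hat g$ is locally integrable, and it is bounded and uniformly continuous away from $0$. Since $\hat H$ is a Schwartz function of integral one, $(gH(\cdot/L))^\wedge\to\hat g$ uniformly on $\{|\xi|\ge1/(Ka)\}$. As $\hat g\le0$ on the first axis, the last sum is at most $o(1)$. Hence $\sC(g)\ge c\|\chi\|_2^2K^{s/d}$ for every $K$.\qed

\section{Optimality of the regularity}\label{secsharp}

\textbf{Proof of Theorem \ref{sharp}.} By Proposition \ref{upper}, it suffices to construct $f$ with $\sC(g_f)=\infty$.

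\textbf{Step 1.} \emph{Lattice sums.} Let $\chi$ and $H$ be as in \eqref{defH}. For a lattice $\Lambda$ of covolume one and $u=g_\phi$ with $\phi$ even and continuous, put
\[
Z_L(u,\Lambda):=\sum_{v\in\Lambda\setminus\{0\}}u(v)H(v/L)-\int u(x)H(x/L)\,dx .
\]
Translate $\Lambda$ by a uniform vector of its fundamental cell, and keep each point $x$ independently with probability $\chi(x/L)$. This is a thinned version of the floating crystal of \cite{LL}. It has density $\chi(\cdot/L)$ and energy $L^d\|\chi\|_2^2Z_L(u,\Lambda)$. Thus
\begin{equation}\label{CZ}
\sC(g)\ge-\|\chi\|_2^2\,Z_L(g,\Lambda)\qquad\text{for all $L$ and $\Lambda$.}
\end{equation}

Suppose that $\phi$ is smooth. Write $u=u_0+u_1$, where $u_0$ decays rapidly at infinity and $u_1$ is smooth with $|\partial^\nu u_1|\le C_\nu(1+|x|)^{-s-|\nu|}$. The derivatives of order $d+1$ of $u_1H(\cdot/L)$ converge in $L^1$ to those of $u_1$. By Poisson summation, $Z_L(u,\Lambda)$ therefore converges to the anisotropic Epstein zeta value (compare \cite{BB})
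\begin{equation}\label{Z}
Z(u,\Lambda)=\sum_{v\in\Lambda\setminus\{0\}}u_0(v)-\int u_0-u_1(0)+\sum_{\xi\in\Lambda^*\setminus\{0\}}\hat u_1(\xi).
\end{equation}
This is continuous in $\Lambda$. The limit is the same for every $H\in C_c^\infty$ with $H(0)=1$, so a change of variables gives
\begin{equation}\label{equiv}
Z(u\circ A,\Lambda)=Z(u,A\Lambda)\qquad\text{for }A\in SL_d(\R).
\end{equation}

For $u=|x|^{-s}$ we may take $u_0=\pi^{s/2}\Gamma(s/2)^{-1}\int_1^\infty t^{s/2-1}e^{-\pi t|x|^2}dt$. Then $u_0>0$ and $\hat u_1\ge0$, so $Z(u,\Lambda)>0$ when $\Lambda$ has a very short nonzero vector. Write $x=(x_1,x')$. By an even partition of unity on the sphere and a rotation, there is a kernel
\[
\Psi(x)=|x_1|^{-s}b(x'/x_1),\qquad b\in C_c^\infty(\{y\in\R^{d-1}:|y|<1\}),
\]
such that $Z(\Psi,\cdot)$ is not identically zero.

\textbf{Step 2.} \emph{One angular scale.} We rescale thin cones by volume-preserving maps, as is usual in the study of lattice directions \cite{MS}. For $j\ge1$ let $r_j=2^{j(d-1)/d}$ and $Y_j=2^{1-j}\Z^{d-1}\cap[0,1)^{d-1}$. Then
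\[
r_j^{d-s}=2^{j\alpha_*},\qquad \#Y_j=2^{1-d}r_j^d .
\]
For $y\in Y_j$ define
\[
A_{j,y}x=r_j^{-1}\big(x_1,\,2^j(x'-x_1y)\big),\qquad u_{j,y}(x)=|x_1|^{-s}b\big(2^j(x'/x_1-y)\big).
\]
Then $\det A_{j,y}=1$ and $u_{j,y}=r_j^{-s}\,\Psi\circ A_{j,y}$. For fixed $j$, the profiles of the $u_{j,y}$ have disjoint supports. Given $\Lambda$, set
\[
u_{j,\Lambda}:=-2^{-j\alpha_*}\sum_{y\in Y_j}\operatorname{sgn}\big(Z(\Psi,A_{j,y}\Lambda)\big)\,u_{j,y}.
\]
Its profile is smooth and even, with $\|\cdot\|_{(j)}$-norm at most $C2^{-j\alpha_*}$. By \eqref{equiv},
\begin{equation}\label{gain}
Z(u_{j,\Lambda},\Lambda)=-\frac{2^{1-d}}{\#Y_j}\sum_{y\in Y_j}|Z(\Psi,A_{j,y}\Lambda)| .
\end{equation}

\textbf{Step 3.} \emph{Many scales for one lattice.} The space of lattices of covolume one carries an $SL_d(\R)$-invariant Radon probability measure $\mathsf m$ of full support \cite{Sie}. Let $z=\min(1,|Z(\Psi,\cdot)|)$ and $z_0=\int z\,d\mathsf m>0$. Choose a compact set $\mathcal C$ of lattices with $\mathsf m(\mathcal C)\ge1-z_0/2$. By invariance, $\int_{\mathcal C}z(A\Lambda)\,d\mathsf m(\Lambda)\ge z_0/2$ for every $A\in SL_d(\R)$. Averaging \eqref{gain} over $\mathcal C$ shows that for every finite set $I$ of indices there is $\Lambda\in\mathcal C$ with
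\begin{equation}\label{many}
Z\Big(\sum_{j\in I}a_ju_{j,\Lambda},\Lambda\Big)\le-2^{-d}z_0\sum_{j\in I}a_j .
\end{equation}

\textbf{Step 4.} \emph{Conclusion.} Fix a small $\epsilon'>0$, and start from $g^{(0)}=|x|^{-s}$ and $J_1=1$. Suppose that $J_n$ and a kernel $g^{(n-1)}$ with smooth profile have been chosen. The function $Z(g^{(n-1)},\cdot)$ is bounded on $\mathcal C$, and $\sum_{j\ge J_n}a_j=\infty$. By \eqref{many}, there are a finite set $I_n\subset[J_n,\infty)$ and a lattice $\Lambda_n\in\mathcal C$ such that
\[
g^{(n)}:=g^{(n-1)}+\epsilon'\sum_{j\in I_n}a_ju_{j,\Lambda_n}\qquad\text{satisfies}\qquad Z(g^{(n)},\Lambda_n)\le-n-2 .
\]
Choose $L_n$ with $Z_{L_n}(g^{(n)},\Lambda_n)\le-n-1$. All later terms together will change the profile by at most $C2^{-J_{n+1}\alpha_*}$ in the supremum norm. So we can choose $J_{n+1}>\max I_n$ so large that they change $Z_{L_n}(\cdot,\Lambda_n)$ by at most $1$.

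The kernels $g^{(n)}$ converge to a kernel $g_f$, with $f-1$ of class $(C\epsilon'a_j)$. For small $\epsilon'$, Proposition \ref{decomp}(a) shows that $f$ is elliptic and satisfies the stated bounds. Finally, $Z_{L_n}(g_f,\Lambda_n)\le-n$ for all $n$, so $\sC(g_f)=\infty$ by \eqref{CZ}.\qed

\section{The remainder}\label{secrate}

\textbf{Proof of Theorem \ref{rate}.} Fix $\gamma<\min(1,s)$ as in Proposition \ref{decomp}(d). We prove the theorem with
\[
\kappa=\vartheta\min(\gamma/2,\beta),\qquad\vartheta:=\frac{s}{5d^2}.
\]

\textbf{Step 1.} \emph{Lower bound.} Let $X$ have intensity $N\rho$. By (P2), the quotient in \eqref{locineq} is at least $-\sC(g)N^p\sup_{x+\ell B_0}\rho^p$. We have $\int\operatorname{osc}_{B(x,r)}\rho\,dx\le C(r^\beta+r^d)$ for all $r>0$, and $\diam B_0$ has finite moments. Hence, for $\ell\le1$,
\[
N^{-p}\cE_g(X)\ge-\sC(g)\int\rho^p-C\ell^\beta-C(\ell N^{1/d})^{-\gamma}.
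\]
The choice $\ell=N^{-1/(2d)}$ makes the error $O(N^{-\kappa})$.

\textbf{Step 2.} \emph{Good blocks of controlled size.} Let $\sC_R$ be the supremum in \eqref{defC} restricted to boxes of diameter at most $R$. Take a process of intensity at most $1_B$ and energy $-e|B|$. By (P1), each box $nB$, $n\in\mathbb N$, carries a process with the same energy per volume. Apply \eqref{locineq} to it with $\ell=K\ge1$.

The quotient in \eqref{locineq} vanishes unless $x\in nB-KB_0$. It is always at least $-\sC(g)$, and it is at least $-\sC_{K^2}$ when $\diam B_0\le K$. Divide by $|nB|$ and let $n\to\infty$. Dominated convergence gives
\[
e\le\sC_{K^2}+\sC(g)\,\mathbb P(\diam B_0>K)+CK^{-\gamma}.
\]
Therefore $\sC_R\ge\sC(g)-CR^{-\gamma/2}$ for $R\ge1$.

\textbf{Step 3.} \emph{Upper bound.} Let $N$ be large and $\eta=N^{-\vartheta}$. By Step 2 there are a box $B$ with $\diam B\le1/\eta$ and a process $Y$ of intensity at most $1_B$ such that
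\[
\cE_g(Y)\le-\big(\sC(g)-C\eta^{\gamma/2}\big)|B|\le0 .
\]
Divide $\R^d$ into cubes $Q$ of side $\eta$, and keep those with $\lambda_Q:=(1-\eta)\inf_Q\rho\ge\eta$. Then $\sum\lambda_Q^p|Q|\ge\int\rho^p-C\eta^\beta$.

Put $t_Q=(N\lambda_Q)^{-1/d}$. Since $(3d+1)\vartheta\le1$, we have $\diam(t_QB)\le\eta^2$. Hence disjoint translates of $t_QB$ contained in $Q$ cover all but a fraction $C\eta$ of $Q$. Place an independent translate of $t_QY$ in each. The total energy is at most
\[
-N^p\Big(\sC(g)\int\rho^p-C\eta^{\gamma/2}-C\eta^\beta\Big).
\]
By (P5) we have $V\le C\eta^{-d}N$, and $g*\mu$ is bounded. The error in Lemma \ref{complete} is thus at most $C\eta^{-4-d}N$. This is at most $C\eta N^p$, because $(d+5)\vartheta\le s/d$. With (P4), the proof is complete.\qed

\section{Other costs}\label{secother}

\subsection{Proof of Theorem \ref{lower}}

\textbf{Step 1.} \emph{Upper bound.} There is a constant $b$ such that $\mathsf c+b\ge0$, and adding $b$ to the cost changes $\xc_N$ by $-bN$. Repeat Step 2 of Proposition \ref{upper}, applying Lemma \ref{complete} to $k=\mathsf c+b$. The $O(N)$ processes used there have diameter $O(N^{-1/d})$, and at such distances $k=(1+o(1))g$. Each has pair energy and mean-field energy $O(N^{s/d})$. So the sum of their energies changes by $o(N^p)$.

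\textbf{Step 2.} \emph{Decomposition.} Let $G_0(x)=e^{-|x|}$, whose Fourier transform is comparable to $(1+|\xi|)^{-d-1}$. Apply Proposition \ref{decomp}(c) to $f$ minus a small constant. This gives a representation \eqref{cone} of $g$ in which $G-c_0G_0$ is doubly positive for some $c_0>0$. Let $\widetilde G$ represent $|x|^\gamma g\in\cK_{s-\gamma}$.

Take $\psi\in C_c^\infty((1,2))$ with $\int\psi(t)\,dt/t=1$, and put $U_t(x)=t^{-s'}\mathsf r(x/t)\psi(|x|)$. These functions are bounded in $C^{d+1}$, so $|U_t|\le C_1G_0$ and $|\hat U_t|\le C_1\hat G_0$. For $\epsilon\in(0,1)$, formula \eqref{oneminush} gives
\[
\mathsf c=(1-\epsilon)gh_\ell+\int_0^\infty w_t\,\frac{dt}t,
\]
where
\[
w_t(x)=\epsilon t^sG(tx)+(1-\epsilon)d\,\ell^{-\gamma}t^{s-\gamma}q(x/\ell)\widetilde G(tx)+t^{s'}U_t(tx).
\]
We have $\hat w_t(\xi)\ge(\epsilon c_0t^s-C_1t^{s'})\,t^{-d}\hat G_0(\xi/t)$, and $w_t$ is doubly positive as soon as $\epsilon c_0t^s\ge C_1t^{s'}$.

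Let $v=\int_0^Kw_t\,dt/t$. This function is continuous and has an integrable Fourier transform. We claim that $\hat v\ge0$ for suitable $\ell$ and $K$. If $t_1$ is large in terms of $\epsilon$, and $K\ge t_1$ and $|\xi|\ge t_1$, then
\[
\hat v(\xi)\ge\int_0^{t_1}\hat w_t(\xi)\,\frac{dt}t\ge\big(c\,\epsilon\, t_1^{s+1}-Ct_1^{s'+1}\big)|\xi|^{-d-1}\ge0 .
\]
Fix such a $t_1$, which does not depend on $\ell$. For $0<|\xi|\le t_1$,
\[
\hat v(\xi)\ge\hat{\mathsf c}(\xi)-\|gh_\ell\|_1-\int_K^\infty\|w_t\|_1\,\frac{dt}t .
\]
Since $\|gh_\ell\|_1=C\ell^{d-s}$, this is positive if we first take $\ell$ small and then $K$ large. This proves the claim. Increasing $K$, we also have $w_t(0)\le C\epsilon t^s$ and $\|w_t\|_1\le C\epsilon t^{s-d}$ for $t\ge K$, with $C$ independent of $\epsilon$ and $\ell$.

\textbf{Step 3.} \emph{Lower bound.} Let $X$ have $N$ points and intensity $N\rho$. Given the partition of Section \ref{seclower}, take independent copies of the processes $X\cap B$, one for each cell $B$. Their union has intensity $N\rho$, so (P1) gives $\cE_{gh_\ell}(X)\ge\xc_{\GC,N,g}(\mu)$. Apply (P6) to $v$, and Lemma \ref{dp} to $w_t$ for $t\ge K$. We obtain
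\[
\cE_{\mathsf c}(X)\ge(1-\epsilon)\xc_{\GC,N,g}(\mu)-v(0)N-C\epsilon N^p\int\rho^p .
\]
Now use Theorem \ref{main} and let $\epsilon\to0$.\qed

\subsection{Proof of Proposition \ref{product}}

Put $a=s/d$. The cost is a constant multiple of $\int_{(0,\infty)^d}k_t\prod t_i^{a-1}dt$, where $k_t(x)=\prod e^{-t_i|x_i|}$. By (P6) and the bound $\cE_{k_t}\ge-D_{k_t}(N\mu)$, every competitor satisfies
\[
\cE_{k_t}\ge-\min\Big(N,\ N^2\prod_i\min(1,2/t_i)\Big).
\]
Integrating in $t$ gives
\[
-\xc_{N,\mathsf c}(\mu)\le C\int_1^\infty\min(N,N^2/T)\,T^{a-1}(1+\log T)^{d-1}dT\le CN^p(\log N)^{d-1}.
\]

For the opposite bound fix a prime $b\ge d$. Adding independent uniform points lowers the energy, so we may assume that $N=b^m$. By Faure \cite{Fau}, there is a set of $N$ points in $[0,1)^d$ with exactly one point in each $b$-adic box of volume $b^{-m}$. Apply Owen's nested random scrambling of the base-$b$ digits \cite{Owe}. It makes each point uniformly distributed. A pair whose $i$-th coordinates share exactly $n_i$ leading digits, $i=1,\dots,d$, becomes uniformly distributed among all pairs with this property.

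The mean of $\mathsf c$ over these pairs is $\prod_i(C_bb^{an_i})$. Write $C_bb^{an}=\sum_{l=0}^n\Delta_l$, so that $\Delta_l\ge cb^{al}$. Let $l=(l_1,\dots,l_d)$ and $|l|=\sum l_i$. Each point shares at least $l_i$ digits in every coordinate $i$ with exactly $(b^{m-|l|}-1)_+$ other points. In the mean-field term the corresponding mass is $b^{m-|l|}$. The energy of the scrambled set is therefore
\[
-N\sum_{l}\min(1,b^{m-|l|})\prod_i\Delta_{l_i}\le-cN\sum_{|l|=m}b^{am}\le-cN^p(\log N)^{d-1}.\qquad\qed
\]

\appendix
\section{Decomposition into doubly positive kernels}\label{app}

Recall that $G_0(x)=e^{-|x|}$ has $\hat G_0$ comparable to $(1+|\xi|)^{-d-1}$, and that $\int_0^\infty t^{s-1}G_0(tx)\,dt=\Gamma(s)|x|^{-s}$. In particular $|x|^{-s}\in\cK_s$.

\subsection{A single angular scale}

\begin{lemma}\label{onescale}
Let $\phi\in C^\infty(\Sp)$ be even, let $j\ge0$ and put $A=\|\phi\|_{(j)}$. Then $m_\phi$ is continuous and
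\[
\|m_\phi\|_\infty\le CA(j+1)2^{j(d-1-s)_+}.
\]
Moreover, there is a constant $b\in[0,CA2^{j\alpha_*}]$ such that $g_{\phi+b}\in\cK_s$ and $[g_{\phi+b}]\le CA2^{j\alpha_*}$.
\end{lemma}

\begin{proof}
Fix a nonzero $\psi\ge0$ in $C_c^\infty((1,2))$. Put $U(x)=\phi(x/|x|)\psi(|x|)$ and $c_s=\int t^{s-1}\psi(t)\,dt$. Then
\begin{equation}\label{symbol}
g_\phi(x)=c_s^{-1}\int_0^\infty t^{s-1}U(tx)\,dt,\qquad m_\phi(\theta)=c_s^{-1}\int_0^\infty\tau^{d-s-1}\hat U(\tau\theta)\,d\tau ,
\end{equation}
the second formula being justified by the following estimate.

For $|\nu|\in\{0,d\}$, the function $\partial^\nu U$ and its first two radial derivatives are bounded by $CA2^{j|\nu|}$. Integrating by parts twice along each ray gives
\[
|\xi^\nu\hat U(\xi)|\le CA2^{j|\nu|}\int_{\Sp}\frac{d\omega}{(1+|\omega\cdot\xi|)^2}\le\frac{CA2^{j|\nu|}}{1+|\xi|}.
\]
Consequently
\begin{equation}\label{Uhat}
|\hat U(\xi)|\le\frac{CA}{(1+|\xi|)(1+2^{-j}|\xi|)^d}\le CA\sum_{i=0}^j2^{-i}\hat G_0(2^{-i}\xi).
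\end{equation}
For the last inequality, keep the term for which $2^i$ is closest to $|\xi|$. Inserting the first inequality in \eqref{symbol} proves the claims about $m_\phi$.

Now let
\[
G(x)=c_s^{-1}U(x)+C_1A\sum_{i=0}^j2^{i(d-1)}G_0(2^ix).
\]
If $C_1$ is large, the term $i=0$ makes $G\ge0$, and \eqref{Uhat} makes $\hat G\ge0$. The kernel \eqref{cone} generated by $G$ is $g_{\phi+b}$, where
\[
b=C_1A\,\Gamma(s)\sum_{i=0}^j2^{i(d-1-s)}\le CA2^{j\alpha_*},
\]
because $(d-1-s)_+<\alpha_*$. Finally, $G(0)\le CA2^{j(d-1)}$ and $\|G\|_1\le CA$. Hence
\[
[g_{\phi+b}]\le CA2^{j(d-1)(1-s/d)}=CA2^{j\alpha_*}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{decomp}}

\textbf{Parts (a) and (b).} Since $(d-1-s)_+<\alpha_*$, Lemma \ref{onescale} shows that $\sum f_j$ and $\sum m_{f_j}$ converge uniformly, with the bound in (a). For (b), write $\phi=\sum\phi_j$, of class $(a_j)$ with $\sum a_j\le2\|\phi\|_\cB$. The lemma gives $b_j\le Ca_j$ such that $g_{\phi_j+b_j}\in\cK_s$ and $[g_{\phi_j+b_j}]\le Ca_j$. Choose $C_0$ so that $\sum b_j\le b$. Sum these kernels and add $(b-\sum b_j)|x|^{-s}$.

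\textbf{Part (c).} First let $f$ be smooth. Choose $\epsilon>0$ such that $f-\epsilon$ is elliptic, and put $u=g_{f-\epsilon}$. Let $\zeta$ be smooth, radial and nonincreasing in $|x|$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. The function $u\zeta$ is integrable, and so are the derivatives of order $d+1$ of $u(1-\zeta)$. Hence
\begin{equation}\label{cut}
\big|\widehat{u\zeta}(\xi)-\hat u(\xi)1_{|\xi|>1}\big|\le C_2\hat G_0(\xi),
\end{equation}
and we may increase $C_2$ freely. For $T>0$ put
\[
G(x)=\frac1T\,u(x)\big(\zeta(e^{-T}x)-\zeta(x)\big)+\frac{C_2}T\big(G_0(x)+e^{-sT}G_0(e^{-T}x)\big).
\]
Clearly $G\ge0$. By \eqref{cut} and its dilate by $e^T$, we have $\hat G\ge T^{-1}\hat u\,1_{e^{-T}<|\xi|\le1}\ge0$. Since $\int_0^\infty(\zeta(e^{-T}tx)-\zeta(tx))\,dt/t=T$, the kernel generated by $G$ is
\[
u+2C_2\Gamma(s)T^{-1}|x|^{-s}.
\]
This equals $g_f$ when $T=2C_2\Gamma(s)/\epsilon$.

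For a general elliptic $f\in\cB$, let $\phi=\sum_{j>n}f_j$ with $n$ large. By (a), the smooth profile $f-\phi-C_0\|\phi\|_\cB$ is elliptic. Its kernel lies in $\cK_s$ by the smooth case, and the remaining kernel lies in $\cK_s$ by (b).

\textbf{Part (d).} Write $f=\sum f_j$ with $\|f_j\|_{(j)}\le C2^{-j\alpha}$. For small $\gamma$ we have $\alpha>(d-1)(1-(s-\gamma)/d)$, so $f$ lies in the space $\cB$ associated with the exponent $s-\gamma$. In \eqref{symbol} the function $U$ does not depend on $s$. By \eqref{Uhat} and dominated convergence, $m_f=\sum m_{f_j}$ is therefore jointly continuous in the direction and in the exponent near $s$. So $f$ remains elliptic for the exponent $s-\gamma$, and (c) applies.\qed

\end{document}
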